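\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tB}{\widetilde B}
\newcommand{\tV}{\widetilde V}
\newcommand{\dv}{d\mathrm{vol}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nonexistence of Tian--Yau-type metrics\\ for $n$ ample divisors in dimension $n$}
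\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a complete Calabi--Yau manifold of complex dimension $n$, with a global K\"ahler potential bounded from below, is flat if its fundamental group surjects onto $\Z^{n-1}$. It follows that no such metric exists on the complement of a simple normal crossing anti-canonical divisor with $n$ ample components in a Fano $n$-fold. For every other number of ample components such a metric is known to exist. We assume nothing about symmetry, curvature or asymptotics. The proof produces a circle symmetry from the geometry at infinity, and then shows that the generalized Gibbons--Hawking equation cannot support a nonempty discriminant.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n\ge2$ and let $D\in|-K_X|$ have simple normal crossings. The complement $M=X\setminus D$ carries a holomorphic volume form $\Omega$ with simple poles along $D$. The Tian--Yau problem asks for a complete K\"ahler metric on $M$ whose volume form is a constant multiple of $\Omega\wedge\overline\Omega$. It is a noncompact counterpart of the Calabi conjecture \cite{Yau}. Tian and Yau \cite{TY} solved it for smooth $D$, and their analytic method was developed further by Hein \cite{Hein}.

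Suppose that $D$ has $m$ components, all ample. Collins--Li \cite{CL} treated two proportional components when $n\geq3$. Collins--Tong--Yau \cite{CTY} solved the real Monge--Amp\`ere equation that models the case of $m<n$ proportional components. Recently Li--Liu \cite[Theorems 1.1--1.3]{LL} constructed a solution whenever $2\le m\ne n$, and proved that there is none when $m=n=2$. All of these solutions have the form $\ddb u$ with $u$ bounded from below. The case $m=n\ge3$ is left open in \cite{LL}.

A related line of work uses circle symmetry. The generalized Gibbons--Hawking ansatz, in the form given by Sun--Zhang \cite[Section 2]{SZ}, describes an invariant metric by a family of K\"ahler forms on the quotient, parametrized by the moment map. Song \cite{Song} used it to construct complete metrics when $D$ is a K3 surface with nef and big normal bundle. There the reduced classes move along a ray that stays in the K\"ahler cone, and a Legendre transform turns the family into a global potential. Over the base $(\C^*)^{n-1}$ the ansatz gives the Ooguri--Vafa metric \cite{OV,GW} and Y.~Li's metric on the negative vertex \cite{YLi}, both of which are incomplete.

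In this paper we use the same reduction as an obstruction, and we decide the case $m=n$ within the class of metrics in which the other cases were solved.

\begin{definition}
A \emph{Calabi--Yau manifold} is a connected K\"ahler manifold $(M,\omega)$ with a holomorphic volume form $\Omega$ of constant length. It has a \emph{potential bounded from below} if $\omega=\ddb u$ for a smooth function $u\ge0$ on $M$.
\end{definition}

Our main result is a rigidity theorem.

\begin{theorem}\label{main}
Let $M$ be a complete Calabi--Yau manifold of complex dimension $n\ge2$ with a potential bounded from below. If $\pi_1(M)$ surjects onto $\Z^{n-1}$, then $M$ is flat.
\end{theorem}

\begin{theorem}\label{ty}
Let $X$ be a Fano manifold of dimension $n\ge2$, and let $D\in|-K_X|$ be a simple normal crossing divisor with $m$ components, all ample. Then $X\setminus D$ carries a complete Calabi--Yau metric with a potential bounded from below if and only if $m\ne n$.
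\end{theorem}

The new part of Theorem \ref{ty} is the nonexistence for $m=n\geq3$. In particular, it excludes every complete solution of the form $\omega_0+\ddb\varphi$, where $\omega_0$ is a K\"ahler form on $X$ and $\varphi$ is bounded from below. We do not exclude complete metrics that have no potential bounded from below. For $n=2$ these are ruled out in \cite{LL}, and for $n\ge3$ that stronger statement remains open. The rank in Theorem \ref{main} is sharp, as the product of $(\C^*)^{n-2}$ with the Eguchi--Hanson metric on the affine quadric surface shows.

The ansatz gives an obstruction for the following reason. In our setting the moment map runs over the whole real line, and the derivative of the family of reduced forms drops by the discriminant as the moment map crosses zero. Positivity of the family forces the circles to have bounded length. The reduced forms are then asymptotically constant on average, which leaves no room for the drop.

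Most of the work lies in finding the circle. For $m=n$ the variety $X\setminus D$ has an algebraic $\C^*$-action. It also has transcendental automorphisms preserving $\Omega$, so a metric need not be compatible with the algebraic structure in any way. We therefore build the symmetry from the metric. H\"ormander's estimate and Cheeger--Colding theory give a holomorphic map $M\to(\C^*)^{n-1}$ of optimal growth. Its fibers are tangent to a holomorphic vector field, which we show to be periodic by comparing an area estimate with the Ohsawa--Takegoshi theorem. The use of the period as a holomorphic function goes back to Suzuki \cite{Suz}. The weighted extensions that identify the quotient follow Demailly's approximation of plurisubharmonic functions \cite{Dem}.

Section \ref{s2} derives the two consequences of the ansatz that we need. Section \ref{s3} solves the $\bar\partial$-equation on large balls, and Section \ref{s4} constructs the map to $(\C^*)^{n-1}$. Section \ref{s5} produces the circle action, and Section \ref{s6} identifies its quotient. The theorems are proved in Section \ref{s7}.

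We put $k=n-1$, fix $o\in M$, and write $d=\dist(o,\cdot)$ and $B_R=B(o,R)$. The symbol $\Delta$ denotes the Riemannian Laplacian. Besides Bishop--Gromov volume comparison, we use three standard estimates on complete manifolds of nonnegative Ricci curvature \cite{PLi,SC}. For $f\geq0$, with balls centered at any point,
\begin{align}
 |\nabla f|&\le CR^{-1}f\ \text{ on }B_R &&\text{if $f$ is harmonic on }B_{2R},\label{grad}\\
 \sup_{B_R}f&\le C\fint_{B_{2R}}f &&\text{if $f$ is subharmonic on }B_{2R},\label{mv}\\
 \fint_{B_R}f&\le C\inf_{B_R}f &&\text{if $f$ is superharmonic on }B_{4R}.\label{wh}
\end{align}
By the Bochner formula, the logarithm of the length of a holomorphic tensor on a Calabi--Yau manifold is subharmonic.

\section{Generalized Gibbons--Hawking ansatz with a discriminant}\label{s2}

Here we assume the circle symmetry and record what the reduction says about its fixed locus. We obtain an inequality for the reduced potentials and an identity for the reduced forms. In Section \ref{s7} the first will bound the length of the circles and the second will give the contradiction.

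\subsection{The reduced potentials}

Let $(M,\ddb u,\Omega)$ be Calabi--Yau. Suppose that $\Phi_\sigma$, $\sigma\in\C/2\pi\ii\Z$, is a holomorphic action with generator $\xi$, that it preserves $\Omega$, and that the circle $\re\sigma=0$ preserves $u$. The moment map is
\[
 t=\frac{d}{ds}\Big|_{s=0}u\circ\Phi_s .
\]
It is harmonic, because $\Phi_s$ preserves the volume. Its gradient is tangent to the orbits, and $|\nabla t|$ is a constant multiple of $|\xi|$. For $a\in\R$ define the Legendre transform
\begin{equation}\label{leg}
 u_a=\inf_{s\in\R}\,(u\circ\Phi_s-as).
\end{equation}
By Kiselman's minimum principle \cite{Kis}, $u_a$ is plurisubharmonic or identically $-\infty$. We have $u_a\circ\Phi_s=u_a+as$ and $u_a\le u$. Since $u\circ\Phi_s$ is convex in $s$, we have $u_a=u$ on $\{t=a\}$.

Let $\T=\C^k/\ii\Z^k\cong(\C^*)^k$, with coordinates $w=r+\ii\theta$. We write $\langle\cdot\rangle$ for the average over $\theta$.

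\begin{definition}\label{conic}
The action is \emph{conic} if there are a holomorphic map $z\colon M\to\T$ and a smooth closed hypersurface $H\subset\T$, the \emph{discriminant}, with the following properties. The form $\iota_\xi\Omega$ is a constant multiple of $z^*(dw_1\wedge\dots\wedge dw_k)$. Locally over $\T$ we have
\[
 M=\{xy=P(w)\},\qquad\Phi_\sigma(x,y,w)=(e^\sigma x,e^{-\sigma}y,w),
\]
where $(x,y)\in\C^2$ and $P$ is a defining function of $H$.
\end{definition}

Assume this for the rest of the section. The closed positive current $\ddb\log|P|$ is defined on all of $\T$. Its average over $\theta$ is closed and depends only on $r$. So the real part of the averaged coefficient matrix equals $\frac14D^2N$ for a convex function $N$ on $\R^k$. When $P$ is global, $N$ is the Ronkin function $\langle\log|P|\rangle$.

If $H\ne\emptyset$, then $N$ is not affine. Two different supporting planes give a covector $\mu\ne0$ for which the first inequality below holds:
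\begin{equation}\label{ronkin}
 N(r)+N(-r)-2N(0)\ge|\mu\cdot r|-C,\qquad
 \int_{|r|<R}\Delta N\ge cR^{k-1}\quad(R\gg1).
\end{equation}
The second follows because the spherical means of $N$ are convex in the radius and grow at least linearly.

\begin{proposition}\label{pot}
Suppose that $t$ takes both values $\pm a$, where $a>0$. Then there is a plurisubharmonic function $\psi$ on $\T$ with $\psi\circ z=u_a+u_{-a}\le2u$, and $\langle\psi\rangle-aN$ is convex.
\end{proposition}

\begin{proof}
The sum $u_a+u_{-a}$ is invariant, so it defines $\psi$ on $\T\setminus H$. In the local model, taking $s=-\log|x|$ in \eqref{leg} gives $u_a\le a\log|x|+O(1)$. Likewise $u_{-a}\le a\log|y|+O(1)$. Hence $\psi-a\log|P|$ is locally bounded from above, and extends across $H$ as a plurisubharmonic function. Now average over $\theta$.
\end{proof}

\subsection{The reduced equation}

Let $\mathcal G$ be the Hermitian Gram matrix of $dw_1,\dots,dw_k$ on $M$, and let $e(\mathcal G)$ be the trace of its adjugate. The determinant of $\mathcal G$ is a constant multiple of $|\xi|^2$.

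\begin{proposition}\label{red}
Suppose that $(r,t)\colon M\to\R^n$ is proper. There are constants $c_1,c_2,c_3>0$ such that $(r,t)_*(\det\mathcal G\,\dv)=c_1\,dr\,dt$, and such that every $\chi\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{flux}
 \int_{\R^k}\chi(r,0)\,\Delta N=-\int_M\big(c_2\,e(\mathcal G)\,\partial_t^2\chi+c_3\,\Delta_r\chi\big)\,\dv .
\end{equation}
\end{proposition}

\begin{proof}
The function $t$ is strictly increasing along nontrivial orbits of $\Phi_s$. By properness, $(z,t)$ identifies $M/S^1$ with $\T\times\R$. In the local model $x\ne0$ where $t>0$, and $y\ne0$ where $t<0$. Put
\[
 \varphi^+(w,t)=u-t\log|x|,\qquad \varphi^-(w,t)=u+t\log|y|=\varphi^++t\log|P| .
\]
Both are smooth away from $H\times\R$, and $\varphi^\pm$ is smooth where $\pm t>0$. They are locally integrable, since $|\varphi^\pm|\le C+C|\log|P||$ on compact sets. The reduced form is $\omega_t=\ddb\varphi^\pm$ for $\pm t>0$, with derivatives taken on $\T$. Let $W$ be its coefficient matrix.

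Write $s=\log|x|$ and $h=1/u_{ss}$. Then $\partial_t\varphi^+=-s$ and $\partial_t^2\varphi^+=-h$. By Fubini's theorem these identities also hold as distributions. Since $\omega_t=\ddb(\varphi^++\min(t,0)\log|P|)$, we obtain the generalized Gibbons--Hawking equation
\begin{equation}\label{gh}
 \partial_t^2\omega_t+\ddb h=-\delta_0(t)\,\ddb\log|P| .
\end{equation}

In the coordinates $(w,\log x)$ the form $\Omega$ is constant, and $W$ is the Schur complement of the entry $u_{ss}/4$ in the complex Hessian of $u$. Up to constant factors, therefore, $h=\det W$, the eigenvalues of $\mathcal G$ are those of $W^{-1}$, and $\dv$ pushes forward to $h\,dr\,d\theta\,dt$. This proves the first assertion, and shows that $h^{-1}\tr W$ is a constant multiple of $e(\mathcal G)$. The averaged trace of \eqref{gh} reads
\[
 4\,\partial_t^2\langle\tr W\rangle+\Delta_r\langle h\rangle=-\delta_0(t)\,\Delta N .
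\]
Testing against $\chi$ gives \eqref{flux}.
\end{proof}

\section{Solving the $\bar\partial$-equation on large balls}\label{s3}

From now on $M$ is as in Theorem \ref{main}, and no symmetry is given. We do not yet know that $u$ is proper, so its sublevel sets cannot replace balls. This section constructs Stein domains that are comparable to balls.

Working \emph{at scale $R$} means replacing $(\omega,u,\Omega)$ by $(R^{-2}\omega,R^{-2}u,R^{-n}\Omega)$ and measuring balls and volumes in the new metric. The number $R$ is always large, and constants do not depend on it.

\begin{lemma}\label{du}
We have $|\nabla u|^2\le Cu$. In particular $u\le C_0$ on $B_1$ at every scale $R\geq1$.
\end{lemma}

\begin{proof}
The Laplacian of $u$ is a positive constant $2a$. For $q\in M$ and $\varrho>0$, the function $u+a(\varrho^2-s^2)$ is positive and harmonic on the ball of radius $\varrho$ about $(q,0)$ in $M\times\R_s$. By \eqref{grad}, $|\nabla u|(q)\le C(u(q)/\varrho+\varrho)$. Now minimize over $\varrho$.
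\end{proof}

\begin{lemma}\label{peak}
There is a constant $A$ such that, at every scale, some holomorphic function $f$ on $M$ satisfies
\[
 |f-1|<\tfrac14\ \text{ on }B_1,\qquad |f|<\tfrac14\ \text{ on }\partial B_A\cap\{u\le2C_0\},\qquad |f|\le C\ \text{ on }B_{4A}.
\]
\end{lemma}

\begin{proof}
We use Agmon's method. Let $\mathcal D=\bar\partial+\bar\partial^*$ in $L^2(e^{-u}\dv)$. By the Bochner--Kodaira formula and completeness, $\mathcal D^2\ge c>0$ on $(0,q)$-forms with $q\geq1$. Let $\chi$ be a cutoff function with $|d\chi|\leq1$, equal to $1$ on $B_{A/3}$ and supported in $B_{2A/3}$. Solve $\mathcal D^2\alpha=\bar\partial\chi$. Then $\bar\partial\alpha=0$, and $f=\chi-\mathcal D\alpha$ is holomorphic.

Put $\phi=\epsilon\min(A,\dist(\cdot,\operatorname{supp}d\chi))$, where $\epsilon=\epsilon(n)$ is small. From the identity
\[
 \re\,(\mathcal D^2\alpha,e^{2\phi}\alpha)=\|\mathcal D(e^\phi\alpha)\|^2-\|[\mathcal D,e^\phi]\alpha\|^2
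\]
and the lower bound for $\mathcal D^2$ we get
\[
 \|e^\phi(f-\chi)\|^2\le C\|\bar\partial\chi\|^2\le C\Vol B_A .
\]
The last inequality uses $u\ge0$. Let $q$ lie in $B_1$ or in $\partial B_A\cap\{u\le2C_0\}$. On $B(q,1)$ the function $\chi$ is constant, $u\le C$, and $\phi\ge\epsilon A/4$. So \eqref{mv} and volume comparison give $|f-\chi|(q)\le CA^ne^{-\epsilon A/4}$. Fix $A$ so that this is less than $\frac14$. The bound on $B_{4A}$ then follows from \eqref{mv} as well.
\end{proof}

\begin{proposition}\label{dbar}
At every scale, each $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(B_A)$ equals $\bar\partial\nu$ on $B_1$ for a function $\nu$ with $\int_{B_1}|\nu|^2\le C\int_{B_A}|\alpha|^2$.
\end{proposition}

\begin{proof}
The component of $\{u<2C_0,\ |f-1|<\frac12\}$ that contains $B_1$ lies in $B_A$. It has the strictly plurisubharmonic exhaustion $-\log(2C_0-u)-\log(\frac14-|f-1|^2)$, so it is Stein. Apply H\"ormander's estimate \cite{Dem} there to $\Omega\wedge\alpha$, with the bounded weight $u$.
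\end{proof}

\section{The map to $(\C^*)^{n-1}$}\label{s4}

We now represent the surjection $\pi_1(M)\to\Z^k$ by a holomorphic map $M\to\T$. We first do this one scale at a time and study the limits of the resulting maps. If $M$ is not flat, the limits show that bounded holomorphic functions on large balls are almost constant. This lets us sum the differences between consecutive scales.

\subsection{The construction at one scale}

Let $\pi\colon\tM\to M$ be the covering with group $\Gamma=\Z^k$. Fix a lift $\tilde o$ of $o$ and write $\tB_R=B(\tilde o,R)$. Put
\[
 \Gamma(R)=\{\gamma\in\Gamma:\dist(\gamma\tilde o,\tilde o)\le R\},
\]
and let $K(R)\subset\R^k$ be its convex hull. The triangle inequality and volume comparison give, for large $R$ and integers $j\geq1$,
\begin{equation}\label{K}
 jK(R)\subset K(jR),\qquad K(R)\supset\{|r|\le cR\},\qquad \#\Gamma(6R)\le C\,\#\Gamma(R).
\end{equation}
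Let $|\cdot|_R$ be the Euclidean norm whose unit ball is the John ellipsoid of $K(R)$, extended to a Hermitian norm on $\C^k$. At scale $R$ we always use real linear coordinates that are orthonormal for $|\cdot|_R$.

\begin{lemma}\label{wR}
There is a constant $A_1$ such that for large $R$ some holomorphic map $w^R\colon\pi^{-1}(B_R)\to\C^k$ satisfies
\[
 w^R(\tilde o)=0,\qquad w^R\circ\gamma=w^R+\ii\gamma\quad(\gamma\in\Gamma),\qquad |dw^R|_{A_1R}\le C/R .
\]
\end{lemma}

\begin{proof}
Work at scale $R$ and put $A_1=6A$. Let $\chi$ be a cutoff function equal to $1$ on $[0,3A]$ and to $0$ on $[4A,\infty)$. On $\pi^{-1}(B_{2A})$ define
\[
 \vartheta(q)=\frac{\sum_\gamma\chi(\dist(q,\gamma\tilde o))\,\gamma}{\sum_\gamma\chi(\dist(q,\gamma\tilde o))}.
\]
Then $\vartheta\circ\gamma=\vartheta+\gamma$. For $q\in\tB_{2A}$ only elements of $\Gamma(6AR)$ contribute, and the denominator is at least $\#\Gamma(AR)$. Hence $|d\vartheta|_{A_1R}\le C$. By Proposition \ref{dbar} we can solve $\bar\partial\nu=\ii\bar\partial\vartheta$ on $B_2$ with $\fint_{B_2}|\nu|^2_{A_1R}\le C$. The map $\ii\vartheta-\nu$ is holomorphic, and its real part $-\re\nu$ is harmonic on $B_2$. So \eqref{mv} and \eqref{grad} bound its differential over $B_1$. Finally subtract its value at $\tilde o$.
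\end{proof}

At this stage $K(2R)$ could be much larger than $K(R)$. The next lemma limits how often this happens.

\begin{lemma}\label{jumps}
Every sequence $R_j\to\infty$ has a subsequence with the following property. For all $l\in\Z$, with at most $2n$ exceptions, there is a constant $C_l$ such that $K(2^{l+1}R_j)\subset C_lK(2^lR_j)$ for large $j$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the best constant converges in $[1,\infty]$ for each $l$. Suppose that the limit is infinite for $l_1<\dots<l_p$. Choose $\gamma_i\in\Gamma(2^{l_i+1}R_j)$ with $|\gamma_i|_{2^{l_i}R_j}\to\infty$, and fix an integer $J$. Consider a combination $\sum a_i\gamma_i$ with integers $|a_i|<J$, whose last nonzero coefficient has index $i$. Its norm $|\cdot|_{2^{l_i}R_j}$ tends to infinity, so it lies outside $\Gamma(2^{l_1}R_j)$ for large $j$. Thus the $J^p$ points $(\sum a_i\gamma_i)\tilde o$ with $0\le a_i<J$ are $2^{l_1}R_j$-separated. They lie in $\tB_{CJR_j}$, so $J^p\le CJ^{2n}$ by volume comparison. As $J$ is arbitrary, $p\le2n$.
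\end{proof}

Call $R_j\to\infty$ \emph{regular} if for each $\epsilon>0$ we have $K(A_1R_j)\subset C(\epsilon)K(\epsilon R_j)$ for large $j$. By Lemma \ref{jumps}, every sequence becomes regular after passing to a subsequence and multiplying by a small constant.

\subsection{Limit spaces}

Let $R_j$ be regular. After passing to a subsequence, $(\tM,\tilde o,\Gamma)$ at scale $R_j$, with its normalized volume, converges to a space $(Y,y_0,G)$ with a limit measure \cite{FY,CC}. Here $G$ is a closed abelian group of isometries, and it is a Lie group by \cite{CN}. We may assume that $w^{R_j}$ converges to a Lipschitz map $w^\infty\colon B(y_0,1)\to\C^k$.

\begin{lemma}\label{group}
There is a continuous homomorphism $\R^k\to G$, $\beta\mapsto g_\beta$, such that for each $y\in B(y_0,1)$ and all sufficiently small $\beta$,
\[
 w^\infty(g_\beta y)=w^\infty(y)+\ii\beta .
\]
\end{lemma}

\begin{proof}
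If $gy_0\in B(y_0,1)$, put $\rho(g)=-\ii\,w^\infty(gy_0)$. Writing $g$ as a limit of elements of $\Gamma$, we see that $\rho(g)\in\R^k$, and that $w^\infty\circ g=w^\infty+\ii\rho(g)$ wherever both sides are defined. So $\rho$ is a continuous local homomorphism. By regularity, the values of $\rho$ on $\{\dist(gy_0,y_0)\le\epsilon\}$ span $\R^k$ for every small $\epsilon$. These values depend only on $gy_0$, and a neighborhood of $y_0$ in its orbit is covered by exponentials of small vectors. Hence $d\rho$ is onto. Exponentiate a linear right inverse.
\end{proof}

\begin{proposition}\label{euclid}
If the universal cover $\widehat M$ has Euclidean volume growth, then $M$ is flat.
\end{proposition}

\begin{proof}
Along a regular sequence, $\widehat M$ subconverges to a metric cone. By \cite{CC,CCT}, this cone has the form $\C^b\times Y'$, where the cone $Y'$ contains no line. Its singular set is closed and has real codimension at least four, and the convergence is smooth elsewhere. The lifts of $w^{R_j}$ subconverge on the unit ball to a Lipschitz map $\widehat w$ that is holomorphic on the regular set. By continuity, $\widehat w$ is holomorphic along the set of vertices $\C^b\times\{*\}$.

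Each $\gamma\in\Gamma$ lifts to an element of $\pi_1(M)$ with the same displacement at the base point, and isometries of the cone preserve the set of vertices. By Lemma \ref{group}, the image of the vertices under $\widehat w$ therefore contains an open subset of $\ii\R^k$. This image lies in a countable union of complex submanifolds of dimension at most $b$. If $b<k$, each of them meets $\ii\R^k$ in a null set. Hence $b\ge n-1$, and the codimension bound forces $b=n$. Volume convergence and the equality case of volume comparison show that $\widehat M$ is flat.
\end{proof}

\emph{Until the proof of Theorem \ref{main} is complete, we assume that $M$ is not flat.} Then
\[
 v_R:=R^{-2n}\Vol\tB_R\longrightarrow0 .
\]
We use the following facts about the collapsed limit $Y$. At almost every point the tangent cones are Euclidean of dimension less than $2n$. The blow-ups of a locally Lipschitz function at almost every point are the linear functions given by its differential. The differentials of the distance functions from a countable dense set span the cotangent space almost everywhere \cite{CC,Ch}. Finally, if harmonic functions converge locally uniformly, then their differentials converge strongly in $L^2_{\mathrm{loc}}$. So local averages of polynomials in their inner products converge \cite{Ho,AH}.

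\begin{lemma}\label{rank}
\textup{(i)} The differentials $dw^\infty_1,\dots,dw^\infty_k$ are linearly independent over $\C$ almost everywhere.

\textup{(ii)} Let $f$ be a locally uniform limit of holomorphic functions on the balls $\tB_1$. If $f(g_\beta y)=f(y)$ for each $y$ and all small $\beta$, then $f$ is constant.
\end{lemma}

\begin{proof}
We first show that for almost every $y$,
\begin{equation}\label{speed}
 \dist(g_\beta y,y)=O(|\beta|)\qquad(\beta\to0).
\end{equation}
Take a dense sequence $y_a$ in $Y$ and a sequence of mollifiers $\eta_b$ on $\R^k$, and put
\[
 \phi_{ab}(y)=\int\eta_b(\beta)\dist(g_\beta y,y_a)\,d\beta .
\]
These functions are $1$-Lipschitz and smooth along the orbits. As $b\to\infty$ they converge to $\dist(\cdot,y_a)$ locally uniformly, hence weakly in $W^{1,2}_{\mathrm{loc}}$. By Mazur's lemma their differentials span the cotangent space almost everywhere. So at almost every $y$ some finite tuple $\phi$ of them has injective blow-ups. This gives $\dist(y,y')\le C|\phi(y)-\phi(y')|$ for $y'$ near $y$, and \eqref{speed} follows.

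Suppose that $c_0\,df+\sum c_i\,dw_i^\infty=0$ at such a point $y$. Then $F=c_0f+\sum c_iw_i^\infty$ satisfies $F(y')-F(y)=o(\dist(y,y'))$. Taking $y'=g_\beta y$ gives $\sum c_i\beta_i=o(|\beta|)$, so $c_1=\dots=c_k=0$. With $f=0$ this proves (i). If $df(y)\ne0$, it shows that $df$ and the $dw_i^\infty$ span a complex space of dimension $n$. This space is isotropic for the complex bilinear extension of the metric, because the same holds for differentials of holomorphic functions. That requires real dimension at least $2n$. Hence $df=0$ almost everywhere, which proves (ii).
\end{proof}

\subsection{Iteration over scales}

\begin{proposition}\label{doubling}
For large $R$ we have $K(2R)\subset CK(R)$. In particular every sequence $R_j\to\infty$ is regular.
\end{proposition}

\begin{proof}
Suppose that the best constant tends to infinity along $R_j$. By Lemma \ref{jumps} we may choose constants $a<1$ and $b\geq16$ such that $aR_j$ is regular and $K(A_1bR_j)\subset CK(bR_j/8)$. Choose covectors $\mu_j$ with
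\[
 \max_{K(bR_j/8)}\mu_j=1,\qquad\max_{K(R_j)}\mu_j\to0,
\]
and put $f_j=\mu_j\cdot w^{bR_j}$. At scale $bR_j$ we have $|df_j|\le C$ on $\tB_1$ and $\sup_{\tB_{1/4}}|df_j|\ge1$. By \eqref{wh}, the mean of $\log(C/|df_j|)$ over $\tB_{1/4}$ is bounded.

On the other hand, $f_j\circ\gamma-f_j\to0$ uniformly for $\gamma\in\Gamma(R_j)$. By Lemma \ref{rank}(ii), applied at scale $aR_j$, the functions $f_j$ tend to zero locally uniformly on $\tB_{a/b}$. So $df_j\to0$ uniformly on a ball of fixed radius. This contradicts the bound on the mean.
\end{proof}

\begin{proposition}\label{decay}
Given $\epsilon>0$, if $R$ is large then every holomorphic function $f$ on $B_{2R}\subset M$ satisfies
\[
 \sup_{B_R}|f-f(o)|\le\epsilon\sup_{B_{2R}}|f-f(o)| .
\]
\end{proposition}

\begin{proof}
Otherwise, normalize a sequence of counterexamples and lift them to $\tM$. At scale $2R_j$ they subconverge to a nonconstant function invariant under $G$. This contradicts Lemma \ref{rank}(ii).
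\end{proof}

\begin{proposition}\label{global}
\textup{(i)} We have $u\ge cd^2$ outside a compact set. In particular $M$ is Stein.

\textup{(ii)} There is a holomorphic map $w\colon\tM\to\C^k$ with $w(\tilde o)=0$ and $w\circ\gamma=w+\ii\gamma$, such that $|dw|_R\le C/R$ over $B_R$ for large $R$.

\textup{(iii)} At every large scale, $\{u+|w|^2\le L\}\subset\tB_{C(L)}$.
\end{proposition}

\begin{proof}
(i) By Proposition \ref{decay}, at large scales the function of Lemma \ref{peak} satisfies $|f|>\frac12$ on $B_{2A}$. Hence $u>2C_0$ on $\partial B_A$.

(ii) The difference $f_R=w^{2R}-w^R$ descends to $B_R$, vanishes at $o$, and satisfies $|f_R|_R\le C$. Iterating Propositions \ref{doubling} and \ref{decay} gives $|f_{2^lR}|_R\le C(C_1\epsilon)^l$ on $B_R$ for large $R$, where $C_1$ does not depend on $\epsilon$. Take $\epsilon=1/(2C_1)$. Then $w=\lim_lw^{2^l}$ exists, and $|w-w^R|_R\le C$ over $B_R$ for large dyadic $R$. Now apply \eqref{grad}.

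(iii) By (i), (ii) and \eqref{K}, it suffices to prove $\Gamma\cap K(R)\subset\Gamma(CR)$. Choose $e_1,\dots,e_k\in\Gamma(R/2k)$ with maximal determinant. By Proposition \ref{doubling}, any $\gamma\in K(R)$ has bounded coefficients in this basis. Subtracting their integer parts writes $\gamma$ as an element of $\Gamma(CR)$ plus an element of $kK(R/2k)\subset K(R/2)$. Repeat this until the radius is bounded, and sum the geometric series.
\end{proof}

From now on we use $w$ in place of $w^R$. Lemmas \ref{group} and \ref{rank} then hold on balls of any radius, with the same proofs. The map $w$ descends to $z\colon M\to\T$, and $r=\re w$ is defined on $M$.

Define a holomorphic vector field $\xi$ on $M$ by $\iota_\xi\Omega=dw_1\wedge\dots\wedge dw_k$. It preserves $w$ and $\Omega$. Its zero set $Z$ is the critical set of $z$. The same formula at scale $R$ defines a constant multiple $\xi_R$ of $\xi$. By Lemma \ref{rank}(i) and strong convergence, $\fint_{\tB_1}|\xi_R|^2\ge c$ at all large scales. As $\log|\xi_R|$ is subharmonic, \eqref{wh} gives
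\begin{equation}\label{xi}
 \sup_{\tB_L}|\xi_R|\le C(L),\qquad\fint_{\tB_L}\big|\log|\xi_R|\big|\le C(L).
\end{equation}

\section{Producing the circle action}\label{s5}

In this section we show that $\xi$ is periodic. At scale $R$ many fibers of $w$ have area $O(v_R)$, which is too small for the flow on them to be injective. This gives short periods on a set of definite size. The extension theorem bounds all periods from below, and Proposition \ref{decay} then makes the period constant.

\subsection{Estimates for the periods}

Work at scale $R$ and write $v=v_R$. Fix a large constant $L$ and a sublevel set $V=\{u<L'\}$ that contains $B_{2L}$, with $L'$ independent of $R$. Let $\tV=\pi^{-1}(V)$. Choose $\epsilon>0$ so that the flow $\Psi_\sigma$ of $\xi_R$ is defined on $\tV$ for $|\sigma|\le10\epsilon$ and moves points by less than $1$.

A \emph{period} of $q\in V\setminus Z$ is a number $\sigma$ with $0<|\sigma|<2\epsilon$ and $\Psi_\sigma q=q$. Since the flow preserves $w$, the lifts of $q$ have the same periods. Two periods that are independent over $\R$ would give a nonconstant holomorphic map from an elliptic curve to $M$, which is impossible. So the periods of $q$, if any, are integer multiples of a shortest one $\pm\tau(q)$.

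Let $\mathcal P\subset V\setminus Z$ be the set of points that have a period. Near a point of $\mathcal P$ the local orbits are the level sets of $w$, so a period persists and varies holomorphically. Periods are also bounded away from zero on compact subsets of $V$, by \cite{Yo}. It follows that $\mathcal P$ is open, that $\tau^2$ is holomorphic on $\mathcal P$, and that $|\tau|\to2\epsilon$ at the boundary of $\mathcal P$ in $V\setminus Z$.

On a regular fiber of $w$ let $dA$ be the flat area form of the time coordinate $\sigma$. Then $\dv$ is a constant multiple of the product of $dA$ with Lebesgue measure in $w$. We use the Ohsawa--Takegoshi--Manivel theorem \cite{OT,Dem} in the following form. If $F\subset\tV$ is a regular fiber and $\phi$ is plurisubharmonic, then every holomorphic function $f$ on $F$ for which the right side below is finite extends to $\tV$ with
\begin{equation}\label{ot}
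 \int_{\tV}|f|^2e^{-\phi}\,\dv\le C\int_F|f|^2e^{-\phi}\,dA .
\end{equation}
The constant is uniform. Indeed $\tV$ is Stein and $|r|\le C$ on it, so the fiber $\{w=w^0\}$ is cut out by the bounded functions $\tan(c(w_i-w_i^0))$, for a fixed small $c>0$.

Almost every $q\in\tV$ lies on a regular fiber of $w\colon\tM\to\C^k$. Let $F_q$ be the component through $q$ of the intersection of that fiber with $\tV$, and put
\[
 a(q)=\int_{F_q}dA,\qquad b(q)=\fint_{F_q}\big|\log|\xi_R|^2\big|\,dA .
\]
Fubini's theorem, Proposition \ref{global}(iii) and \eqref{xi} give
\begin{equation}\label{b}
 \fint_{\tB_L}b\le C .
\end{equation}

\begin{lemma}\label{area}
For almost every $q\in\tB_L$ over $\mathcal P$ we have $cv\le a(q)\le C|\tau(q)|e^{b(q)}$.
\end{lemma}

\begin{proof}
Use \eqref{ot} with $\phi=0$ to extend the function that is $1$ on $F_q$ and $0$ on the other components. Then \eqref{mv} gives $1\le Ca(q)/v$.

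The map $\Psi_{\tau(q)}$ is the identity on $F_q$. So $F_q$ is covered by a flat cylinder of circumference $|\tau(q)|$, formed by the closed real orbits that meet $F_q$. Let $\bar u$ be the mean of $u$ over these circles, as a function of the transverse flat coordinate. Then $\bar u''$ is a constant multiple of the mean of $|\xi_R|^2$, while $|\bar u'|\le C$ by Lemma \ref{du}. Hence $\int_{F_q}|\xi_R|^2dA\le C|\tau(q)|$. By Jensen's inequality the left side is at least $a(q)e^{-b(q)}$.
\end{proof}

\begin{lemma}\label{short}
At every large scale some point $q\in B_2\cap\mathcal P$ has $|\tau(q)|\le Cv$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function of $u+|w|^2$ that equals $1$ on $\tB_3$. It is supported in $\tB_C$, and $|\ddb\chi|\le C$. For almost every $\zeta\in\C^k$ put $\mathcal A(\zeta)=\int_{w=\zeta}\chi\,\omega$. Let $\omega_E$ be the Euclidean form on $\C^k$. For a test function $f$,
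\[
 \Big|\int_{\C^k}\mathcal A\,\ddb f\wedge\omega_E^{k-1}\Big|
 =\Big|\int_{\tM}f(w)\,\ddb\chi\wedge\omega\wedge w^*\omega_E^{k-1}\Big|\le Cv\sup|f| .
\]
So $\mathcal A$ is supported in a fixed ball and its Laplacian has mass at most $Cv$. Hence $\|\mathcal A\|_{L^p}\le Cv$ for some $p>1$.

Let $E=\{\mathcal A\circ w\le Tv\}$, a set preserved by the flow. Since $\omega\wedge w^*\omega_E^k$ is a constant multiple of $|\xi_R|^2\dv$,
\[
 \int_{\tB_1\setminus E}|\xi_R|^2\le C\int_{\{\mathcal A>Tv\}}\mathcal A\le CT^{1-p}v .
\]
Fix $T$ so large that $\int_{\tB_1\cap E}|\xi_R|^2\ge cv$. Put $I(q)=\int_{|\sigma|<\epsilon}|\xi_R|^2(\Psi_\sigma q)\,dA$. The flow preserves volume, so $\int_{\tB_2\cap E}I\ge cv$. Thus $I(q)\ge c$ for some $q\in\tB_2\cap E$ on a regular fiber.

Up to a constant factor, $I(q)$ is the area of the disc $\sigma\mapsto\Psi_\sigma q$, counted with multiplicity. Its image has area at most $Tv$. So some point is covered at least $c/v$ times, and in particular $q$ has a period. The multiplicity is at most $1+2\epsilon/|\tau(q)|$, which proves the claim.
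\end{proof}

\subsection{Constancy of the period}

\begin{proposition}\label{const}
At every large scale $\mathcal P$ contains $B_2\setminus Z$. On this set $|\tau|$ is comparable to $v$, and $\tau(q)^2/\tau(q')^2\to1$ uniformly in $q,q'$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Put $g=(v/\tau)^2$ on $\mathcal P$ and $\delta=(v/2\epsilon)^2$. Then $\delta\to0$, and $|g|\to\delta$ at the boundary of $\mathcal P$ in $V\setminus Z$. The functions of $g$ used below vanish near that boundary, and we extend them by zero. They are locally bounded near $Z$, so $Z$ is removable both for subharmonicity and for $\bar\partial$.

The function $\log^+|g|$ is plurisubharmonic, and Lemma \ref{area} bounds it by $C+2b$. So \eqref{b} and \eqref{mv} give $|g|\le C$ on $B_{L/2}$.

Let $\hat g=\kappa(|g|/\delta)\,g$, where $\kappa$ is a cutoff function equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Let $\phi=\phi_0(g/\delta)$, where $\phi_0\geq0$ is a smooth subharmonic function on $\C$ of logarithmic growth, which vanishes for $|\zeta|\le\frac32$ and is strictly subharmonic for $2\le|\zeta|\le3$. On $B_{L/2}\setminus Z$ we have
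\[
 0\le\phi\le C\log(1/\delta),\qquad|\bar\partial\hat g|^2\le C\delta^2\Delta\phi,\qquad|\Delta\hat g|\le C\delta\,\Delta\phi .
\]
As $L$ is large, integration against a cutoff function of $u$ gives $\fint_{B_{8A}}\Delta\phi\le C\log(1/\delta)$. By Proposition \ref{dbar} there is a function $\nu$ on $B_8$ such that $\hat g-\nu$ is holomorphic and $\fint_{B_8}|\nu|^2\to0$. For each real $\alpha$ the function $\re(e^{\ii\alpha}\nu)+C\delta\phi$ is subharmonic. So \eqref{mv} shows that $\nu\to0$ uniformly on $B_4\setminus Z$.

Proposition \ref{decay} applies to $\hat g-\nu$. It shows that the oscillation of $\hat g$ on $B_2\setminus Z$ tends to zero. By Lemma \ref{short}, $|\hat g|\ge c$ at one point of this set. Hence $|\hat g|\geq c/2$ on all of it, so it lies in $\mathcal P$ and $\hat g=g$ there.
\end{proof}

\begin{proposition}\label{killing}
After multiplying $\Omega$ by a constant, $\xi$ generates a holomorphic action $\Phi_\sigma$ of $\C/2\pi\ii\Z$ that is free on $M\setminus Z$. Its circle subgroup preserves $u$. The function $\ell(R)=\sup_{B_R}|\xi|$ satisfies
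\begin{equation}\label{ell}
 \ell(R)\asymp Rv_R,\qquad\ell(R)\asymp R^{-k}\Vol K(R).
\end{equation}
\end{proposition}

\begin{proof}
Fix $q\notin Z$. Each large scale gives a closed real orbit of a complex multiple of $\xi$ through $q$. Any such orbit lies in $B_1$ at all much larger scales. Its direction in the time plane must agree with the direction found at those scales, since otherwise we would obtain an elliptic curve. So the primitive period of $\xi$ at $q$ is independent of the scale, up to sign. By Proposition \ref{const} it is also independent of $q$. We normalize it to be $\pm2\pi\ii$.

The first estimate in \eqref{ell} follows from $|\tau|\asymp v$ and \eqref{xi}. The second follows from \eqref{xi} and the definition of $\xi_R$. In particular $\ell(R)=o(R)$, so $\xi$ is complete.

Let $f$ be the derivative of $u$ along the circle action. It is harmonic, because the action is holomorphic and preserves volume. It has mean zero on each orbit, and the orbits that meet $B_R$ have length $o(R)$. So \eqref{grad} gives
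\[
 \sup_{B_R}|f|\le o(R)\sup_{B_{2R}}|\nabla f|\le o(1)\sup_{B_{4R}}|f| .
\]
Since $|f|\le C(1+d^2)$, iteration gives $f=0$.
\end{proof}

\section{Identifying the quotient}\label{s6}

The moment map $t$ and the reduced potentials \eqref{leg} are now available. To apply Section \ref{s2} we must show that the quotient of $M$ is all of $\T$. The main step is a quantitative properness statement for $r$ on the level $t=0$.

\subsection{Properness on the zero level}

\begin{proposition}\label{proper}
There is $c>0$ such that $|r(q)|_{d(q)}\ge c$ whenever $t(q)=0$ and $d(q)$ is large.
\end{proposition}

\begin{proof}
Suppose that $q_j$ is a sequence of counterexamples. Work at scale $R_j=d(q_j)$ and lift $q_j$ to $\partial\tB_1$. Then $r(q_j)\to0$, and $u_0(q_j)=u(q_j)\ge c_0>0$ by Proposition \ref{global}(i). Fix a small $\eta>0$.

\emph{Step 1: a good fiber.} The function $u(q_j)+C\eta-u_0$ is nonnegative and superharmonic on $B(q_j,4\eta)$. By \eqref{wh} its mean over $B(q_j,\eta)$ is $O(\eta)$. Together with \eqref{b}, Lemma \ref{area} and Proposition \ref{const}, this gives a point $q\in B(q_j,\eta)$ on a regular fiber with
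\[
 u_0(q)\ge c_0-C_1\eta,\qquad|r(q)|\le C_1\eta,\qquad a(q)\le C(\eta)v .
\]
Here $C_1$ does not depend on $\eta$. Move $q$ inside $F_q$ to a minimum point of $u$, so that $u(q)=u_0(q)$. By Proposition \ref{global}(iii), $q\in\tB_{L_0}$ for a fixed $L_0\geq1$, and we may assume $L\ge4L_0$.

\emph{Step 2: a function peaked on the fiber.} Fix $\Lambda\ge2$ and put $\phi=\Lambda(u-u(q))$. In the rest of the proof $C$ may depend on $\eta$, but not on $\Lambda$ or $j$. By \eqref{ot} there is a holomorphic function $f$ on $\tV$ with
\[
 f(q)=1,\qquad\int_{\tV}|f|^2e^{-\phi}\le Cv .
\]
We multiply $f$ by the bounded function $\exp\sum_i(w_i-w_i(q))^2$, so that it decays rapidly along $\Gamma$-orbits. By \eqref{mv} and \eqref{grad} on $B(q,1/\Lambda)$, we have $|f|\ge\frac12$ on a ball $B(q,2\varrho)$ with $\varrho=\Lambda^{-C}$. A Dirichlet fundamental domain shows that this ball contains at least $\Vol B(q,\varrho)/\Vol B(\pi(q),\varrho)$ points of $\Gamma q$. Hence
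\[
 \int_{\tV}|f|^2e^{-\phi}\le\Lambda^C\,\Vol B_1\sum_{\gamma\in\Gamma}|f(\gamma q)|^2 .
\]

For a unitary character $\kappa$ of $\Gamma$ put $f_\kappa=\sum_\gamma\overline{\kappa(\gamma)}\,f\circ\gamma$, so that $f_\kappa\circ\gamma=\kappa(\gamma)f_\kappa$. Apply Plancherel's formula to both sides of the last inequality. It shows that a multiple $f_j$ of some $f_\kappa$ satisfies $f_j(q)=1$ and $\int_V|f_j|^2e^{-\phi}\le\Lambda^C\Vol B_1$. By \eqref{mv} on balls of radius $1/\Lambda$,
\begin{equation}\label{fj}
 |f_j|^2\le\Lambda^Ce^{\phi}\quad\text{over }B_{4L_0}.
\end{equation}

\emph{Step 3: the limit.} Let $j\to\infty$ along a subsequence, and keep the names $q,u,r,w$ for the limits. The functions $f_j$ converge to a function $f_\infty$ with $f_\infty(q)=1$. For small $\beta$ it satisfies $f_\infty(g_\beta y)=f_\infty(g_\beta q)f_\infty(y)$. The factor $f_\infty(g_\beta q)$ is a continuous local unitary character, so it equals $e^{\ii p\cdot\beta}$ for some $p\in\R^k$. By Lemma \ref{rank}(ii), $f_\infty e^{-p\cdot w}$ is constant. Thus \eqref{fj} becomes
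\begin{equation}\label{supp}
 2p\cdot(r-r(q))\le\Lambda(u-u(q))+C\log\Lambda\quad\text{on }B(y_0,1).
\end{equation}

We have $\sup_{B(y_0,1)}p\cdot r\ge c|p|$, with $c$ independent of $\eta$. Indeed, by \eqref{grad} this supremum controls $d(p\cdot w)$ on $\tB_{1/3}$ for large $j$, and hence controls $p$ on $K(R_j/3)$. If $\eta$ is small, \eqref{supp} therefore gives $|p|\le C_2\Lambda+C\log\Lambda$, with $C_2$ independent of $\eta$. At $y_0$ both $u$ and $r$ vanish, so \eqref{supp} also gives
\[
 \Lambda(c_0-C_1\eta)\le\Lambda u(q)\le2C_1\eta|p|+C\log\Lambda .
\]
Dividing by $\Lambda$ and letting $\Lambda\to\infty$ yields $c_0\le C_1(1+2C_2)\eta$. This is false for small $\eta$.
\end{proof}

\subsection{The discriminant}

\begin{proposition}\label{isconic}
The action $\Phi$ is conic with respect to $z$, and $H\ne\emptyset$.
\end{proposition}

\begin{proof}
The set $Z$ is the fixed locus, so it is smooth. The weights at a fixed point sum to zero, because $\Omega$ is invariant. Hence $Z$ has codimension at least two. It is also the locus where the $k\times(k+1)$ matrix $dw$ drops rank, so it has codimension at most two. As the action is free off $Z$, the nonzero weights are $1$ and $-1$.

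Since $M$ is Stein, the categorical quotient $Q=M/\!/\C^*$ exists, its points are the closed orbits, and the slice theorem holds \cite{Sn}. Near a fixed point take linearizing coordinates $(x,y,\zeta)$. Then $(xy,\zeta)$ are coordinates on $Q$, and $\iota_\xi\Omega$ is a unit times $d(xy)\wedge d\zeta_1\wedge\dots\wedge d\zeta_{k-1}$. So the map $Q\to\T$ induced by $z$ is a local biholomorphism there. The same holds at free closed orbits, where $w$ is a submersion.

Every closed orbit meets $\{t=0\}$, at a minimum point of $u$. By Proposition \ref{proper} and \eqref{K}, the map $Q\to\T$ is proper, hence a covering. It is surjective on fundamental groups, because $z$ is. So it is an isomorphism, and the slice theorem gives the local models with $H=z(Z)$.

Suppose that $H=\emptyset$. Then $\tM$ is a principal $\C^*$-bundle over $\C^k$, so a circle orbit has infinite order in $\pi_1(\tM)$. Each point of $\tB_R$ then has at least $cR/\ell(R)$ lifts in the ball of radius $2R$ in $\widehat M$. By \eqref{ell}, that ball has volume at least $cR^{2n}$. Proposition \ref{euclid} shows that $M$ is flat, contrary to our assumption.
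\end{proof}

\section{Nonexistence of complete Ricci-flat metrics}\label{s7}

We can now apply the ansatz. The reduced potentials show that $w$ and $t$ have bounded gradient. The reduced equation then contradicts $H\ne\emptyset$. We finish by checking the topological hypothesis for divisor complements.

\subsection{Proof of the rigidity theorem}

\begin{proposition}\label{bounded}
The functions $|\xi|$ and $|dw|$ are bounded on $M$, and $|r|+|t|\ge cd-C$.
\end{proposition}

\begin{proof}
Since $t$ is harmonic and $\sup_{B_R}|\nabla t|\asymp\ell(R)$, estimate \eqref{grad} shows that $t$ takes both values $\pm a$ on $B_{2R}$, where $a=cR\ell(R)$. So each of $u_{\pm a}$ is nonnegative somewhere in $B_{2R}$, and each is at most $CR^2$ on $B_{8R}$. By \eqref{wh}, $\fint_{B_{2R}}|u_{\pm a}|\le CR^2$. Thus the function $\psi$ of Proposition \ref{pot} is at least $-CR^2$ at some point with $|r|_R\le C$.

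By Proposition \ref{proper} and \eqref{K}, each fiber of $z$ over $\{|r|_R\le L\}$ meets $B_{C(L)R}$. Hence $\psi\le C(L)R^2$ on this set. The plurisubharmonic functions $R^{-2}\psi$ are therefore bounded in $L^1_{\mathrm{loc}}$ on $(\C^k,|\cdot|_R)$. The period cube of $\theta$ has $|\cdot|_R$-diameter tending to zero, so the convex functions $R^{-2}\langle\psi\rangle$ are also bounded in $L^1_{\mathrm{loc}}$, and hence locally uniformly. Since $\langle\psi\rangle-aN$ is convex,
\[
 a\big(N(r)+N(-r)-2N(0)\big)\le CR^2\qquad\text{for }r\in K(R).
\]
By \eqref{ronkin} and \eqref{K}, this gives $aR\le CR^2$, that is, $\ell(R)\le C$.

Now \eqref{ell} gives $\Vol K(R)\le CR^k$. As $K(R)$ is convex and contains $\{|r|\le cR\}$, it lies in $\{|r|\le CR\}$. So $|dw|\le C$ by Proposition \ref{global}(ii).

The $2n-1$ harmonic functions $\re w_i,\im w_i,t$ on $\tM$ have linear growth and are independent modulo constants. By Cheeger--Colding--Minicozzi \cite{CCM}, every limit $Y$ splits off a factor $\R^{2n-1}$ on which their limits are linear coordinates. The other factor is a point, since $Y$ has dimension less than $2n$. Hence $|w|+|t|\ge c\dist(\tilde o,\cdot)-C$ on $\tM$. Apply this to a lift with bounded $\im w$.
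\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is not flat, so that all of the above applies. By a theorem of P.~Li \cite{PLi86}, every bounded subharmonic function $f$ on $M$ satisfies $\fint_{B_R}f\to\sup_Mf$. Apply this to $|d(\mu\cdot w)|^2$ for $\mu\in\C^k$, and to $|\xi|^2$. By polarization there is a constant matrix $\mathcal G_\infty$ with
\begin{equation}\label{G}
 \fint_{B_R}|\mathcal G-\mathcal G_\infty|\to0,\qquad\det\mathcal G_\infty>0 .
\end{equation}
Proposition \ref{red} applies, by Proposition \ref{bounded}. Its first assertion and \eqref{G} give $\Vol B_R\le CR^n$.

Fix $\chi\in C_c^\infty(\R^n)$ with $\chi\geq0$ and $\chi=1$ on the unit ball, and use $\chi_R=\chi(\cdot/R)$ in \eqref{flux}. By \eqref{ronkin}, the left side is at least $cR^{n-2}$. On the right side, the second derivatives of $\chi_R$ are $O(R^{-2})$, and their pullbacks are supported in $B_{CR}$. By \eqref{G}, the right side equals
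\[
 -\int_M\big(c_2\,e(\mathcal G_\infty)\,\partial_t^2\chi_R+c_3\,\Delta_r\chi_R\big)\frac{\det\mathcal G}{\det\mathcal G_\infty}\,\dv+o(R^{n-2}).
\]
The integral vanishes, because $\det\mathcal G\,\dv$ pushes forward to a multiple of Lebesgue measure. This is a contradiction.
\end{proof}

\subsection{Divisor complements}

Theorem \ref{main} applies in particular to conic bundles over $(\C^*)^{n-1}$. These include the negative vertex $\{xy=1+z_1+z_2\}$.

\begin{corollary}
Let $P$ be a holomorphic function on $(\C^*)^{n-1}$ whose zero divisor is smooth and nonempty. Then $\{xy=P\}\subset\C^2\times(\C^*)^{n-1}$ carries no complete Calabi--Yau metric with a potential bounded from below.
\end{corollary}

\begin{proof}
The complement of $\{x=0\}$ is $(\C^*)^n$, and its $x$-circle contracts in a singular fiber. So the fundamental group is $\Z^{n-1}$. The holomorphic form $d\log x\wedge d\log z_1\wedge\dots\wedge d\log z_{n-1}$ has a nonzero period on the compact $n$-torus. Hence the manifold is not aspherical, and it has no complete flat metric.
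\end{proof}

\begin{proof}[Proof of Theorem \ref{ty}]
The metric exists for $m=1$ by \cite{TY}, and for $2\leq m\ne n$ by \cite[Theorems 1.1 and 1.3]{LL}. It does not exist for $m=n=2$, by \cite[Theorem 1.2]{LL}.

Let $m=n\ge3$. Every curve in $X$ has anti-canonical degree at least $n>\frac n2+1$. By Wi\'sniewski's theorem \cite{Wi}, this forces $b_2(X)=1$. So the index of $X$ is at least $n$. By Kobayashi--Ochiai \cite{KO}, either $X=\mathbb P^n$ and $D$ consists of a quadric and $n-1$ hyperplanes, or $X$ is a quadric and $D$ consists of $n$ hyperplane sections. The Gysin sequence
\[
 0\longrightarrow H^1(M,\mathbb Q)\longrightarrow\bigoplus_{i=1}^nH^0(D_i,\mathbb Q)\longrightarrow H^2(X,\mathbb Q)
\]
gives $b_1(M)=n-1$. As $\pi_1(M)$ is finitely generated, it surjects onto $\Z^{n-1}$.

Let $\alpha$ be the hyperplane class. In both cases
\[
 c\big(T_X(-\log D)\big)=\frac{(1+\alpha)^2}{1+2\alpha}=1+\frac{\alpha^2}{1+2\alpha}.
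\]
So the Euler characteristic of $M$ is $(-2)^{n-2}\int_X\alpha^n\ne0$. A complete flat manifold with infinite fundamental group retracts onto a compact flat manifold of positive dimension, and so has Euler characteristic zero. Thus $M$ has no complete flat metric. By Theorem \ref{main}, it has no complete Calabi--Yau metric with a potential bounded from below.
\end{proof}

\end{document}
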